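\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Tight Bounds and Algorithms for Rainbow Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\rule{2mm}{2mm}}
\newenvironment{proof}{\par\noindent{\bf Proof.}\,}{ $\qed$\par\medskip}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
The {\em rainbow diameter} $rd(G)$ of a connected graph $G$, also called its strong rainbow connection number, is the least number of colors in an edge coloring under which every two vertices are joined by a shortest path with no repeated color. For all $n$ and $\delta$ we determine, up to an absolute constant factor, the largest rainbow diameter of an $n$-vertex graph with minimum degree at least $\delta$. It is $\Theta(n)$ for $\delta\le\sqrt n$, it is $\Theta((n/\delta)^2\log(2\delta^2/n))$ for $\sqrt n\le\delta\le n/3$, and it is bounded exactly when $\delta\ge n/2-n^{1-\Omega(1)}$. This disproves the conjecture of Chakraborty, Fischer, Matsliah and Yuster that linear minimum degree forces bounded rainbow diameter. We also prove Lauri's conjecture that $rd(G)\le n-\chi(G)+1$. The colorings can be found in expected polynomial time, and we show that the resulting approximation ratios have the right exponent. In particular, it is NP-Hard to approximate $rd(G)$ within $n^{1-\epsilon}$.
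\end{abstract}

\section{Introduction}

A path in an edge-colored graph is {\em rainbow} if no color appears on it twice. Chartrand et al.\ \cite{CJMZ} based two measures of connectivity on this notion. The {\em rainbow connection} $rc(G)$ of a connected graph $G$ is the least number of colors with which every two vertices can be joined by a rainbow path. If these paths are required to be geodesics, that is, shortest paths, we speak of a {\em strong rainbow coloring}. The least number of colors in such a coloring is the {\em rainbow diameter} $rd(G)$, often written $src(G)$. We have $rc(G)\le rd(G)\le|E(G)|$, with equality throughout for trees, and $rc(G)=2$ if and only if $rd(G)=2$.

The effect of the minimum degree $\delta$ on rainbow connection is well understood. After the work of Caro et al.\ \cite{CLRTY}, Chakraborty et al.\ \cite{CFMY} proved that $rc(G)$ is bounded for $n$-vertex graphs with $\delta\ge\epsilon n$. Krivelevich and Yuster \cite{KY} found the correct order $n/\delta$, and Chandran et al.\ \cite{CDRV} obtained $rc(G)\le 3n/(\delta+1)+3$.

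Much less is known about the rainbow diameter. It can increase when edges are added, so one cannot pass to a convenient spanning subgraph. Chakraborty et al.\ \cite{CFMY} conjectured that it too is bounded when $\delta\ge\epsilon n$. Lauri \cite{La} conjectured that $rd(G)\le n-\chi(G)+1$, where $\chi(G)$ is the chromatic number. Chandran, Das, Issac and van Leeuwen \cite{CDIL}, who describe upper bounds for $rd(G)$ as a major open question, proved Lauri's conjecture for chordal graphs and gave linear bounds for some other classes. For general graphs they obtained $rd(G)\le n^2/4$, and there are also bounds in terms of the number of edges \cite{LS}. To our knowledge, no general subquadratic bound was known.

We settle both conjectures. For integers $n>\delta\ge1$, let $f(n,\delta)$ be the largest rainbow diameter of a connected graph with $n$ vertices and minimum degree at least $\delta$. Our main result gives the order of magnitude of this function everywhere.

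\begin{theorem}\label{t-main}
With absolute implied constants,
$$
f(n,\delta)=
\begin{cases}
\Theta(n) & \text{if } \delta\le\sqrt n,\\[1mm]
\Theta\Big(\dfrac{n^2}{\delta^2}\log\dfrac{2\delta^2}{n}\Big) & \text{if } \sqrt n\le\delta\le n/3,\\[3mm]
\Theta\Big(\log n\Big/\log\dfrac{n}{n-2\delta}\Big) & \text{if } n/3\le\delta<n/2,\\[3mm]
\Theta(1) & \text{if } \delta\ge n/2.
\end{cases}
$$
A coloring meeting the upper bound can be found in expected polynomial time.
\end{theorem}

Thus a minimum degree of $\sqrt n$, which forces $rc(G)=O(\sqrt n)$, still allows linear rainbow diameter. Beyond that point the dependence on $n/\delta$ is quadratic, with a logarithmic factor that persists for dense graphs. The conjecture of \cite{CFMY} therefore fails for every $\epsilon<1/2$, and we can say where it begins to hold.

\begin{corollary}
For fixed $0<\epsilon<1/2$, the function $f(n,\lceil\epsilon n\rceil)$ has order $\log n$. The function $f(n,\delta(n))$ is bounded if and only if there is $\gamma>0$ such that $\delta(n)\ge n/2-n^{1-\gamma}$ for all large $n$.
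\end{corollary}

The upper bound in the first range comes from the following theorem, which proves Lauri's conjecture in a stronger form. It is sharp for trees and for cliques.

\begin{theorem}\label{t-lauri}
If a connected $n$-vertex graph $G$ has a subgraph of minimum degree $d\ge1$, then $rd(G)\le n-d$. In particular, $rd(G)\le n-\chi(G)+1$. Such a coloring can be found in deterministic polynomial time.
\end{theorem}

We now consider approximation. Computing $rd(G)$ is NP-Hard \cite{CFMY}, and so is approximating it within $n^{1/2-\epsilon}$ \cite{ANS,KL}. Theorem \ref{t-main} gives the ratio $O(n)$ in general, and $O(n^{2-2\alpha}\log n)$ when $\delta\ge n^\alpha$. Neither exponent can be improved.

\begin{theorem}\label{t-hard}
Fix $1/2\le\alpha<1$ and $0<\epsilon<2-2\alpha$. It is NP-Hard to approximate $rd(G)$ within $n^{2-2\alpha-\epsilon}$ on connected $n$-vertex graphs with minimum degree at least $n^\alpha$. In particular, it is NP-Hard to approximate $rd(G)$ within $n^{1-\epsilon}$.
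\end{theorem}

Section \ref{s-lower} proves the lower bounds in Theorem \ref{t-main}, and then Theorem \ref{t-hard}. Section \ref{s-upper} proves Theorem \ref{t-lauri} and the upper bounds in Theorem \ref{t-main}. Section \ref{s-concl} lists open problems. Logarithms are natural unless a base is shown, and $N(v)$ is the neighborhood of $v$. Since $1\le f(n,\delta)\le\binom n2$, we may assume in proving Theorem \ref{t-main} that $n$ is large.

\section{Lower bounds and hardness results}\label{s-lower}

Say that two edges {\em clash} if, for some pair of vertices, every geodesic between them contains both edges. Clashing edges have different colors in every strong rainbow coloring; Smith et al.\ \cite{SMH} use such pairs to compute lower bounds.

Our main construction has an edge $ab$ for each member of a set system. We arrange that two such edges clash in one direction when their sets are disjoint, and in the opposite direction when their sets meet. The lines of an affine plane then give the quadratic dependence on $n/\delta$. The logarithmic factor comes from attaching a Kneser graph to a blown-up ground set, as in Hajnal's construction of dense triangle-free graphs with large chromatic number (see \cite{ES}). We use the following known result.

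\begin{lemma}[Lov\'asz \cite{Lo78}, Schrijver \cite{Sc}]\label{l-kneser}
Let $k,j\ge1$. At least $j+2$ colors are needed to color the $k$-subsets of $\mathbb{Z}_{2k+j}$ so that disjoint sets get different colors. The same holds for the subfamily $\mathcal S(k,j)$ of sets with no two cyclically consecutive elements, which has $\frac{2k+j}{k+j}\binom{k+j}{j}$ members.
\end{lemma}

For a prime $q$ and $i,j\in\F_q$, let $L_{ij}=\{(x,ix+j):x\in\F_q\}$. Two distinct lines $L_{ij}$ and $L_{i'j'}$ meet if and only if $i\ne i'$.

\begin{lemma}\label{l-plane}
If $q$ is prime, $m\ge1$ and $n\ge5q\delta+3\cdot8^mq^2$, then $f(n,\delta)\ge q^2m/3$.
\end{lemma}
\begin{proof}
Let $z=\lceil\delta/(qm)\rceil$ and $X=\F_q^2\times[3m]\times[z]$. For every triple $\tau=(i,j,S)$, where $i,j\in\F_q$ and $S$ is an $m$-subset of $[3m]$, put $X_\tau=L_{ij}\times S\times[z]$. Note that $|X_\tau|\ge\delta$. We construct a graph as follows.
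\begin{itemize}
\item The set $X$ is independent, and is completely joined to a clique $W$ on $\delta$ vertices.
\item For every $\tau$ there is an edge $e_\tau=a_\tau b_\tau$, which we call {\em special}. The other neighbors of $b_\tau$ are the vertices of $X_\tau$.
\item For every $i$, the vertices $a_{(i,j,S)}$ together with $\delta$ new vertices form a clique $A_i$.
\end{itemize}
This graph is connected and has minimum degree at least $\delta$. Its order is at most
$$(3q\delta+3q^2m)+\delta+2\cdot8^mq^2+q\delta\le n,$$
and we enlarge $W$ to make it exactly $n$. Let $\tau=(i,j,S)$ and $\tau'=(i',j',S')$.

Suppose that $i=i'$ and $X_\tau\cap X_{\tau'}=\emptyset$. The nonadjacent vertices $b_\tau$ and $b_{\tau'}$ have disjoint neighborhoods, and the only edge between these neighborhoods is $a_\tau a_{\tau'}$. Hence $b_\tau a_\tau a_{\tau'}b_{\tau'}$ is the unique geodesic between them, and $e_\tau,e_{\tau'}$ clash.

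Suppose that $i\ne i'$ and $x\in X_\tau\cap X_{\tau'}$. Then $a_\tau b_\tau x\,b_{\tau'}a_{\tau'}$ is a path of length $4$. Any path from $A_i$ to $A_{i'}$ leaves $A_i$ by a special edge and enters $A_{i'}$ by another one, with at least two edges in between. So every geodesic from $a_\tau$ to $a_{\tau'}$ begins and ends with a special edge, and again $e_\tau,e_{\tau'}$ clash.

Fix a strong rainbow coloring, and call the set of special edges with given $(i,j)$ a {\em cell}. By the first case and Lemma \ref{l-kneser}, each cell uses at least $m+2$ colors. Also by the first case, different cells with the same $i$ share no color. By the second case, equally colored special edges with different values of $i$ have disjoint sets $S$. As $[3m]$ does not contain four disjoint $m$-sets, each color appears in at most three of the $q^2$ cells.
\end{proof}

\begin{lemma}\label{l-half}
If $n/3\le\delta<n/2$ and $d=n-2\delta$, then $f(n,\delta)=\Omega(\log n/\log(n/d))$.
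\end{lemma}
\begin{proof}
We may assume $d\ge n^{0.9}$, since otherwise $\log n/\log(n/d)\le10$. Put
$$g=\lceil n/d\rceil,\qquad j=\Big\lfloor\frac{\log n}{2\log(3g+3)}\Big\rfloor\ge1,\qquad k=gj.$$
Then $k=O(\sqrt n)$ and $|\mathcal S(k,j)|\le2(3g+3)^j\le2\sqrt n$.

Take a vertex $w$ adjacent to all others, an independent set $\{a_S:S\in\mathcal S(k,j)\}$, and a clique $X$ on the remaining $n-O(\sqrt n)$ vertices. Split $X$ as evenly as possible into parts indexed by $\mathbb Z_{2k+j}$, and join $a_S$ to the parts indexed by $S$. The degree of $a_S$ is at least
$$\frac{g}{2g+1}|X|-k\ \ge\ \frac n2-\frac d4-O(\sqrt n)\ \ge\ \delta,$$
and the other vertices have degree $n-O(\sqrt n)$.

If $S\cap S'=\emptyset$, then $w$ is the only common neighbor of $a_S$ and $a_{S'}$, so $wa_S$ and $wa_{S'}$ clash. By Lemma \ref{l-kneser}, at least $j+2$ colors are needed. This suffices, because $n/d\ge3$ implies $3g+3\le(n/d)^3$.
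\end{proof}

\noindent{\bf Proof of the lower bounds in Theorem \ref{t-main}.}\,
Suppose first that $\delta\le n/20$. Put $\lambda=\delta^2/n$ and $Q=\frac1{10}\min\{\sqrt n,n/\delta\}\ge2$. Choose a prime $q\in[Q/2,Q]$, and let $m=\max\{1,\lfloor\log_8\lambda\rfloor\}$. Then $5q\delta\le n/2$ and $3\cdot8^mq^2\le0.24n$. Lemma \ref{l-plane} gives $f(n,\delta)=\Omega(Q^2m)$, which is the required bound both for $\lambda\le1$ and for $\lambda\ge1$.

If $n/20<\delta\le n/3$, then $f(n,\delta)\ge f(n,\lceil n/3\rceil)=\Omega(\log n)$ by Lemma \ref{l-half}. The third range is Lemma \ref{l-half} itself, and the fourth is trivial. $\qed$

\medskip
For Theorem \ref{t-hard} we add bypasses to the affine plane construction, so that the clashes encode a given graph $H$ in both coordinates.

\begin{lemma}\label{l-red}
Let $q$ be a large prime, let $H$ be a graph on $\F_q$, and let $t\ge\log^2q$ be an integer. In time polynomial in $q$ and $t$ one can construct a connected graph $G$ on $n$ vertices, where $q^2t\le n\le6q^2t$, with minimum degree at least $qt$ and
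$$\frac{\chi(H)^2}{4\log q}\le rd(G)\le\chi(H)^2+21.$$
\end{lemma}
\begin{proof}
The graph has vertices $a_{ij},b_{ij}$ for $i,j\in\F_q$, and the following disjoint {\em blocks}:
\begin{itemize}
\item a set $P_z$ of size $t$ for each $z\in\F_q^2$; we write $P$ for their union;
\item sets $W$ and $C_i$, $i\in\F_q$, of size $qt$ each;
\item a set $M_{ii'}=M_{i'i}$ of size $t$ whenever $ii'\notin E(H)$, including when $i=i'$; we write $M$ for their union.
\end{itemize}
The sets $W$, $M$ and $A_i=C_i\cup\{a_{ij}:j\in\F_q\}$ are cliques, and each $e_{ij}=a_{ij}b_{ij}$ is a {\em special} edge. In addition we completely join
\begin{itemize}
\item $b_{ij}$ to $P_z$ for all $z\in L_{ij}$, and $W$ to $P$;
\item $M_{ii'}$ to $C_i\cup C_{i'}$;
\item $P_{(0,j)}$ to $P_{(0,j')}$ whenever $j\ne j'$ and $jj'\notin E(H)$.
\end{itemize}
The bounds on the order and the degrees are immediate. If $i\ne i'$, then $a_{ij}$ and $a_{i'j'}$ are at distance exactly $4$. Indeed, their closed neighborhoods $A_i\cup\{b_{ij}\}$ and $A_{i'}\cup\{b_{i'j'}\}$ are disjoint and have no edge between them, while $b_{ij}$ and $b_{i'j'}$ have a common neighbor in $P$. Every vertex is within distance $3$ of some $a_{ij}$, so the diameter is at most $10$.

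{\em The lower bound.} If $jj'\in E(H)$, then $b_{ij}a_{ij}a_{ij'}b_{ij'}$ is the unique geodesic between its ends, so $e_{ij}$ and $e_{ij'}$ clash. If $ii'\in E(H)$, then no vertex has both a neighbor in $A_i$ and a neighbor in $A_{i'}\cup\{b_{i'j'}\}$, since there is no block $M_{ii'}$. So every geodesic from $a_{ij}$ to $a_{i'j'}$ begins with $e_{ij}$. By symmetry it ends with $e_{i'j'}$, and these edges clash for all $j,j'$.

Take a strong rainbow coloring with $K$ colors, and write $\chi=\chi(H)$. For each $i$, the edges $e_{ij}$ use at least $\chi$ colors. For each color, the indices $i$ that use it form an independent set of $H$. Now choose $\lceil2(K/\chi)\log q\rceil$ colors independently at random. A given $i$ uses none of them with probability at most $q^{-2}$, so for some choice the corresponding independent sets cover $H$. Hence $\chi\le4(K/\chi)\log q$.

{\em The upper bound.} Let $\phi$ be an optimal proper coloring of $H$. Color $e_{ij}$ by $(\phi(i),\phi(j))$, and give one further color to all edges $a_{ij}a_{ij'}$. Every other edge meets a block. Give it a random label in $[10]$, and color it according to its label and to whether it meets $P$. This uses $20$ further colors.

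With probability at least $1-100n^3(0.99)^t>0$ the following holds. For every block $B$, every two vertices $u,v\notin B$ completely joined to $B$, and every ordered pair of labels, some path $uyv$ with $y\in B$ has these labels. Fix such a labeling.

Given nonadjacent vertices $u,v$, take a geodesic between them with as few special edges as possible. If $u,v\in P$, take one through $W$. We check the three kinds of edges in turn.

Suppose that two special edges $e_{ij},e_{i'j'}$ on the geodesic have the same color, so that $ii',jj'\notin E(H)$. The subpath having them as end edges has length at least $3$. There are three cases.
\begin{enumerate}
\item Its ends are $a_{ij},a_{i'j'}$. Then $i\ne i'$, and it can be replaced by a path of length $4$ through $C_i,M_{ii'},C_{i'}$, which has no special edge.
\item Its ends are $b_{ij},b_{i'j'}$. Then $i=i'$, and it can be replaced by a path of length $3$ through $P_{(0,j)},P_{(0,j')}$, which has no special edge.
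\item Its ends are, say, $a_{ij},b_{i'j'}$. Then its length is at least $4$, as $b_{ij}$ and $a_{i'j'}$ are nonadjacent. But its ends are at distance at most $3$.
\end{enumerate}
Each case is a contradiction.

Next, a geodesic has at most one edge of the form $a_{ij}a_{ij'}$. Two such edges cannot lie in the same clique $A_i$, and two in different cliques would give a subpath of length at least $6$ between vertices at distance $4$.

Finally, vertices of one block have the same neighbors outside it, and an inner vertex of a geodesic has both its neighbors on the geodesic outside its block. We may therefore replace the inner block vertices one at a time, each within its block, so that every edge at such a vertex has a label appearing nowhere else on the path. Any other labeled edge is a first or last edge, of the form $P$--$b_{ij}$ or $C_i$--$a_{ij}$. The two forms have different colors. The first cannot occur at both ends, by our choice for $u,v\in P$. If the second occurred at both ends, we would have $u\in C_i$ and $v\in C_{i'}$ with $i\ne i'$, and the path would have length at least $6$. But $u$ and $v$ are joined by a path of length $3$ through $M_{ii}$ and $M_{i'i'}$. Thus the geodesic is rainbow.
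\end{proof}

\noindent{\bf Proof of Theorem \ref{t-hard}.}\,
Zuckerman \cite{Zu}, building on Feige and Kilian \cite{FK}, proved that for every fixed $0<\eta<1/2$ it is NP-Hard to distinguish $N$-vertex graphs $H$ with $\chi(H)\le N^\eta$ from those with $\chi(H)\ge N^{1-\eta}$. Add isolated vertices to $H$ to reach a prime order $q\le2N$, and apply Lemma \ref{l-red} with
$$t=\big\lceil q^{(2\alpha-1)/(1-\alpha)}\log^2q\big\rceil .$$
For large $q$ we have $t^{1-\alpha}\ge6q^{2\alpha-1}$, so the minimum degree is at least $qt\ge(6q^2t)^\alpha\ge n^\alpha$. Also $q=n^{1-\alpha-o(1)}$. The values of $rd(G)$ in the two cases differ by a factor of at least $q^{2-4\eta-o(1)}$, which exceeds $n^{2-2\alpha-\epsilon}$ if $\eta$ is small enough. $\qed$

\section{Upper bounds and algorithms}\label{s-upper}

Throughout this section $G=(V,E)$ is a connected graph on $n$ vertices. Our plan is to choose a geodesic for every pair of vertices, and then to properly color an auxiliary graph on $E$ that records which edges lie together on a chosen geodesic. The geodesics will be chosen so that this graph has only $O(n^2)$ edges. When $\delta$ is large, they will also be chosen so that its fractional chromatic number is $O(n^2/\delta^2)$.

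\subsection{Canonical geodesics}

We use a standard tie-breaking rule. Suppose that some edges of $G$, possibly none, are {\em marked}, and number all edges $e_1,e_2,\ldots$. Compare paths first by length, then by the number of unmarked edges, and then by the sum of $2^i$ over their edges $e_i$. The unique least path between two vertices is their {\em canonical} path. It is a geodesic and can be computed in polynomial time. Every subpath of a canonical path is canonical, since otherwise substituting a better subpath would improve the whole path.

\medskip
\noindent{\bf Proof of Theorem \ref{t-lauri}.}\,
Mark no edges. Let $\Gamma_0$ be the graph on $E$ in which two edges are adjacent if they lie on a common canonical path. A proper coloring of $\Gamma_0$ is a strong rainbow coloring of $G$. We show that every nonempty $F\subseteq E$ has a member with at most $n-1-d$ neighbors in $\Gamma_0[F]$. Repeatedly removing a member of least degree, and coloring greedily in the reverse order, then uses at most $n-d$ colors.

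If $e=uv$ and $e'$ are adjacent in $\Gamma_0$, they are the end edges of a canonical path. This path runs from an end $x$ of $e$ to an end $w$ of $e'$, where $w\notin\{u,v\}$ and $w\notin N(x)$. Call $w$ the {\em witness} of $e'$ for $e$. The ordered pair $(x,w)$ determines both edges. Moreover, $x$ is the end of $e$ farther from $w$, so different neighbors of $e$ have different witnesses.

Let $H$ be a subgraph of minimum degree $d$. Let $C$ be the set of vertices of $H$ that meet an edge of $F$, and let $F'=F\cap E(H)$.
\begin{enumerate}
\item Suppose that $C=\emptyset$. Then none of the at least $d+1$ vertices of $H$ is a witness of an edge of $F$, and any member of $F$ will do.
\item Suppose that some $u\in C$ meets at most one edge of $F'$. Choose $e=uv\in F$, taking it from $F'$ if possible. Then $u$ has at least $d-1$ neighbors $w\ne v$ with $uw\notin F$. Such a $w$ can only be the witness of the edge $uw$ for $e$. So $e$ has at most $(n-2)-(d-1)$ neighbors in $F$.
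\item Otherwise $C\ne\emptyset$ and every vertex of $C$ meets at least two edges of $F'$, so $|F'|\ge|C|$. Counting the pairs $(x,w)$ with $x\in C$ gives
$$\sum_{e\in F'}\deg_{\Gamma_0}(e)\le|C|(n-1-d)\le|F'|(n-1-d),$$
and some member of $F'$ is as required.
\end{enumerate}
The bound involving $\chi(G)$ follows because every graph has a subgraph of minimum degree at least $\chi(G)-1$. $\qed$

\subsection{The conflict graph}

As observed in \cite{CLRTY,CFMY}, a random coloring takes care of pairs with many common neighbors. We use this to adjust the canonical paths locally. Given a {\em labeling} $\beta:E\to[5]$, call a pair $\{u,v\}$ of distinct vertices {\em flexible} if for all $a,b\in[5]$ there is a common neighbor $y$ with $\beta(uy)=a$ and $\beta(yv)=b$. Otherwise call the pair {\em rigid}.

\begin{lemma}\label{l-conflict}
Given a labeling and a set of marked edges, one can construct in polynomial time a graph $\Gamma$ on $E$, called the conflict graph, with the following properties.
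\begin{enumerate}
\item $\Gamma$ has $O(n^2)$ edges.
\item If $\psi$ is a proper coloring of $\Gamma$, then $e\mapsto(\beta(e),\psi(e))$ is a strong rainbow coloring of $G$.
\item Any $e,e'$ adjacent in $\Gamma$ are the first and last edges of a geodesic $x_0x_1\ldots x_\ell$ with $\ell\ge2$. If $\ell\le3$, this geodesic is canonical and all pairs $\{x_i,x_{i+2}\}$ on it are rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
For each flexible pair fix $25$ paths of length two, one for each ordered pair of labels, and call them its {\em detours}.

Consider a canonical path $v_0v_1\ldots v_r$. Among the indices $0<i<r$ for which $\{v_{i-1},v_{i+1}\}$ is flexible, choose a maximal set $I$ with no two consecutive members. For each $i\in I$, replace $v_{i-1}v_iv_{i+1}$ by a detour. The result is again a geodesic. Call two of its edges {\em close} if their positions differ by at most two. An edge is close to at most four others, so we can choose the detours greedily so that each detour edge has a label different from those of all edges close to it. Join two edges in $\Gamma$ if they have the same label and lie on a common modified path. Property 2 is then clear.

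For property 3, take the subpath of the modified path whose end edges are $e$ and $e'$. If its length is at most $3$, then $e$ and $e'$ are close, so neither was inserted by a detour. Hence no index of the subpath, including its ends, belongs to $I$. The subpath is therefore canonical. By the maximality of $I$, each of its pairs $\{x_i,x_{i+2}\}$ is rigid.

For property 1, define the {\em base} of an edge of a modified path to be the edge itself if it was retained, and the replaced subpath if it comes from a detour. Given two edges of the modified path, the smallest subpath of $v_0\ldots v_r$ containing both bases is a canonical path, with one base at each end. Once its two end vertices are known, there are at most $1+50$ possibilities for each of the two edges. So $\Gamma$ has at most $51^2\binom n2$ edges.
\end{proof}

\subsection{Minimum degree at most $n/3$}\label{s-mid}

From now on $G$ has minimum degree at least $\delta$, and $\lambda=\delta^2/n$. The next lemma is the main step. Its proof is given in Section \ref{s-indep}.

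\begin{lemma}\label{l-indep}
If $\lambda\ge10^6$, one can choose a labeling and a set of marked edges so that $\Gamma$ has a random independent set containing each member of $E$ with probability at least $p=\Omega(\delta^2/n^2)$. The choices take expected polynomial time, and the set can be sampled in expected polynomial time.
\end{lemma}

We derive the upper bounds in the first two ranges of Theorem \ref{t-main}. If $\lambda<10^6$, Theorem \ref{t-lauri} gives $rd(G)<n<10^6n^2/\delta^2$, which suffices.

Otherwise we round the fractional coloring in the usual way (cf.\ \cite{Lo75}). Take $\lceil(2/p)\log\lambda\rceil$ independent samples from Lemma \ref{l-indep}, and use one color for each. A given member of $E$ is left uncovered with probability at most $\lambda^{-2}$. By Markov's inequality, with probability at least $1/2$ the uncovered members span $O(n^2/\lambda^2)$ edges of $\Gamma$.

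Color the uncovered members by first fit, with new colors. If $r$ colors are used, there is an edge between every two color classes. Thus $\binom r2=O(n^2/\lambda^2)$ and $r=O(n/\lambda)=O(n^2/\delta^2)$. By Lemma \ref{l-conflict},
\begin{equation}\label{e-upper}
rd(G)=O\Big(\frac{n^2}{\delta^2}\log\frac{2\delta^2}{n}\Big).
\end{equation}
Note that this argument applies to every $\delta\ge\sqrt n$.

\subsection{Proof of Lemma \ref{l-indep}}\label{s-indep}

Put $T=100\log n$ and $h=\lceil\delta/2\rceil$. We start from a labeling under which rigid pairs have few common neighbors. Such a labeling is supplied by the following lemma, proved in Section \ref{s-label}.

\begin{lemma}\label{l-label}
If $\delta\ge\sqrt n$, one can find in expected polynomial time a labeling and sets $N'(u)\subseteq N(u)$ of size $h$ such that, with $c(u,x)=|N'(u)\cap N(x)|$:
\begin{enumerate}
\item[(a)] every rigid pair has at most $T$ common neighbors;
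\item[(b)] for every $u$ we have $\sum c(u,x)^2\le10^4n$, where the sum is over all $x$ such that $\{u,x\}$ is rigid.
\end{enumerate}
\end{lemma}

{\em Choosing the marked edges.} Let $M(u)$ be the set of vertices $v\in N'(u)$ for which
\begin{equation}\label{e-light}
\sum_{x\in N(v):\ \{u,x\}\ \mathrm{rigid}}c(u,x)\ \le\ 4\cdot10^4\,n/\delta .
\end{equation}
Summing the left side over all $v\in N'(u)$ gives the sum in (b). So at most $\delta/4$ vertices violate (\ref{e-light}), and $\delta/4\le|M(u)|\le\delta$.

Let $S$ contain each vertex independently with probability $\rho=1/(16T)$, and put $A(u)=M(u)\cap S$. Since $\rho\delta/\log n\to\infty$, the Chernoff bound shows that with high probability $|S|\le2\rho n$ and $\rho\delta/8\le|A(u)|\le2\rho\delta$ for all $u$. Fix such an $S$. Then
\begin{equation}\label{e-A}
\frac{|A(u)|}{|S|}\ge\frac{\delta}{16n}\qquad\text{and}\qquad|A(u)|\le\frac{\delta}{8T}.
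\end{equation}
Mark all edges $uv$ with $v\in A(u)$. Orient each marked edge as $(u,v)$ with $v\in A(u)$, choosing either direction if both qualify, and orient the unmarked edges arbitrarily. Let $\Gamma$ be the resulting conflict graph.

\medskip
{\em The form of the independent sets.} Chandran et al.\ \cite{CDIL} color an edge by the pair of cliques containing its ends. We use a pair of random neighborhoods in a similar way. Split $V$ uniformly at random into two sides $L$ and $R$, and call an edge {\em forward} if it is oriented from $L$ to $R$.

Let $s,t\in V$, and let $J$ be a set of forward edges whose tails all lie in $N(s)$ and whose heads all lie in $N(t)$. Suppose that $e,e'\in J$ are adjacent in $\Gamma$, with geodesic $x_0\ldots x_\ell$ as in Lemma \ref{l-conflict}. One of $x_{\ell-1},x_\ell$ is on the same side as $x_0$. It shares the neighbor $s$ or $t$ with $x_0$, and so is within distance $2$ of it. This excludes $\ell\ge4$, and for $\ell=3$ it forces that vertex to be $x_2$. For $\ell=2$, both $x_0$ and $x_2$ are on the side opposite to $x_1$. We conclude:
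\begin{itemize}
\item[$(*)$] $\ell\in\{2,3\}$, the path alternates between $L$ and $R$, it is canonical, and its pairs $\{x_i,x_{i+2}\}$ are rigid.
\end{itemize}
In both cases $x_2$ is an end of $e'$.

\medskip
{\em Unmarked edges.} Choose $s,t$ independently and uniformly from $S$. Let $I_0$ consist of the unmarked forward edges $(u,v)$ with $s\in A(u)$ and $t\in A(v)$. By (\ref{e-A}), each unmarked edge is in $I_0$ with probability at least $\frac14(\delta/(16n))^2$.

Suppose that $e,e'\in I_0$ are adjacent in $\Gamma$. By $(*)$, some $y\in\{s,t\}$ lies in $A(x_0)\cap A(x_2)$. Both $x_0y$ and $yx_2$ are marked, whereas $e=x_0x_1$ is not. Replacing $x_1$ by $y$ thus gives a geodesic with fewer unmarked edges than a canonical one, which is impossible. So $I_0$ is independent.

\medskip
{\em Marked edges.} Now choose $s,t$ independently and uniformly from $V$. Let $J$ consist of the marked forward edges $(u,v)$ with $s\in N'(u)$ and $t\in N'(v)$. Obtain $I_1$ from $J$ by deleting $(u,v)$ whenever
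\begin{enumerate}
\item[(i)] $s$ is adjacent to some $x\in N(v)$ with $\{u,x\}$ rigid, or
\item[(ii)] $t$ is adjacent to some $x\in A(u)$ with $\{v,x\}$ rigid.
\end{enumerate}
A marked edge $(u,v)$ is in $J$ with probability $\frac14(h/n)^2$. Given this event, $s$ is uniform in $N'(u)$ and $t$ is uniform in $N'(v)$. Since $v\in M(u)$, inequality (\ref{e-light}) bounds the conditional probability of (i) by
$$\frac{4\cdot10^4\,n}{\delta h}\le\frac{8\cdot10^4}{\lambda}<\frac14 .$$
By (a) and (\ref{e-A}), the conditional probability of (ii) is at most $|A(u)|T/h\le1/4$. Hence each marked edge is in $I_1$ with probability at least $\delta^2/(32n^2)$.

Suppose that $e,e'\in J$ are adjacent in $\Gamma$, and apply $(*)$. If $x_0\in L$, then $e=(x_0,x_1)$, and $x_2$ is the tail of $e'$, so it is adjacent to $s$. Thus $e$ is deleted by (i). Symmetrically, if $x_\ell\in L$ then $e'$ is deleted. In the remaining case $x_0,x_\ell\in R$, so $\ell=2$, $e=(x_1,x_0)$ and $e'=(x_1,x_2)$. Then $x_2\in A(x_1)$ is adjacent to $t$, and $e$ is deleted by (ii). So $I_1$ is independent.

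Choosing $I_0$ or $I_1$ with equal probability proves the lemma. $\qed$

\subsection{Proof of Lemma \ref{l-label}}\label{s-label}

Let $U(u)$ be the set of vertices $x\ne u$ having at most $T$ common neighbors with $u$. Then $\sum_{y\in N(u)}|N(y)\cap U(u)|\le Tn$. So fewer than $\delta/2$ vertices of $N(u)$ have more than $2Tn/\delta$ neighbors in $U(u)$. Let $N'(u)$ consist of $h$ of the others.

Label the edges independently and uniformly at random. Given $c$ common neighbors of two vertices, the probability that they fail to realize all $25$ pairs of labels is at most $25\exp(-c/25)$. Thus (a) fails with probability at most $25n^{-2}$.

Fix $u$. Let $Z_u$ be the sum of $c(u,x)^2$ over those $x\in U(u)$ for which the common neighbors in $N'(u)\cap N(x)$ fail to realize all pairs of labels. When (a) holds, the sum in (b) is at most $Z_u$. We have
$$\mathbb E Z_u\le25n\max_{c\ge0}c^2\exp(-c/25)<9000n .$$
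We now apply McDiarmid's inequality \cite{Mc}. It states that if changing the $i$th of several independent variables changes $Z$ by at most $b_i$, then $\Pr[Z>\mathbb EZ+a]\le\exp(-2a^2/\sum b_i^2)$.

Each term of $Z_u$ is at most $T^2$. Each of the $h$ edges $uy$ with $y\in N'(u)$ affects at most $2Tn/\delta$ terms. At most $Tn$ other edges affect $Z_u$, and each of them affects at most two terms. Hence
$$\sum b_i^2\le h(2T^3n/\delta)^2+Tn(2T^2)^2\le8T^6n^2/\delta,$$
and $\Pr[Z_u>10^4n]\le\exp(-\delta/T^6)=o(1/n)$. So (a) and (b) hold with high probability. Both can be checked in polynomial time. $\qed$

\subsection{Minimum degree at least $n/3$}

It remains to prove the upper bounds in the last two ranges of Theorem \ref{t-main}. Let $\delta\ge n/3$ and put
$$D=\max\{n-2\delta,\,n^{0.9}\},\qquad k=\Big\lceil\frac{20\log n}{\log(n/D)}\Big\rceil .$$
It is enough to show that $rd(G)=O(k)$. Let $\eta>0$ be a sufficiently small absolute constant. If $D>\eta n$, then $k=\Omega(\log n)$ and (\ref{e-upper}) suffices. So assume that $D\le\eta n$.

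Take a labeling from Lemma \ref{l-label}, mark no edges, and let $\Gamma$ be the conflict graph. If $\{u,v\}$ is rigid, then at most $T$ vertices are adjacent to both $u$ and $v$, and at most $n-2\delta+T$ are adjacent to neither. Therefore
\begin{equation}\label{e-comp}
|N(u)\,\triangle\,(V\setminus N(v))|\le2D\qquad\text{for every rigid pair }\{u,v\}.
\end{equation}
We first color the graph of rigid pairs, and then use that coloring for $\Gamma$. A related graph of pairs with few common neighbors is studied by Bar\'at et al.\ \cite{BBF} for $\delta\ge n/2$. The sum coloring below extends the way they use a bipartition of that graph.

Both steps rely on the following observation. Suppose that a graph with at most $n^3$ edges has a random independent set which avoids both ends of any given edge with probability at most $(D/n)^{1/5}$. Then with probability at least $1-1/n$, the union of $k$ independent samples meets every edge. The remaining vertices are then independent, and we obtain a proper coloring with $k+1$ colors.

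\medskip
{\em Coloring the rigid pairs.} Let $r=\lceil\sqrt{n/D}\,\rceil\le2n^{0.05}$, and choose $z_1,\ldots,z_r\in V$ independently and uniformly. Let $Y_u$ be the number of indices $i$ with $z_i\in N(u)$, and let $U=\{u:Y_u\ge r/2+3\}$. If $U$ contains a rigid pair, then at least six of the $z_i$ are common neighbors of that pair. The probability that this happens for some pair is at most $n^2(rT/n)^6\le1/n$. In that event replace $U$ by the empty set.

Fix a rigid pair $\{u,v\}$. By (\ref{e-comp}), we have $Y_u+Y_v=r$ except with probability at most $2rD/n$. When this equality holds, one of $Y_u,Y_v$ is at least $r/2+3$, unless $|Y_u-r/2|<3$. The degree of $u$ lies between $\delta\ge n/3$ and $n-\delta+T\le2n/3$, so the binomial variable $Y_u$ takes any given value with probability $O(r^{-1/2})$. Altogether, $U$ avoids both $u$ and $v$ with probability at most
$$1/n+2rD/n+O(r^{-1/2})=O\big((D/n)^{1/4}\big)\le(D/n)^{1/5}.$$
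The observation gives a map $g:V\to\mathbb Z_{k+1}$ with $g(u)\ne g(v)$ for every rigid pair.

\medskip
{\em Coloring $\Gamma$.} Call an edge $uv$ a {\em twin edge} if $|N(u)\,\triangle\,N(v)|\le4D$. Let $e,e'$ be adjacent in $\Gamma$, with geodesic $x_0\ldots x_\ell$.

If $\ell\ge3$, then the pairs $\{x_0,x_\ell\}$, $\{x_1,x_\ell\}$ and $\{x_0,x_{\ell-1}\}$ are rigid. Indeed, each is either at distance at least $3$ or covered by property 3 of Lemma \ref{l-conflict}. By (\ref{e-comp}), both $e$ and $e'$ are then twin edges. If $\ell=2$, then (\ref{e-comp}) gives $|N(x_0)\,\triangle\,N(x_2)|\ge n-2D>8D$, so they are not both twin edges.

Color each non-twin edge $uv$ by $g(u)+g(v)\in\mathbb Z_{k+1}$. Two non-twin edges adjacent in $\Gamma$ have $\ell=2$. They receive different colors, since $g(x_0)\ne g(x_2)$.

Two twin edges adjacent in $\Gamma$ have $\ell\ge3$. For a uniformly random vertex $s$, consider the set of twin edges with both ends in $N(s)$. It is independent in $\Gamma$, because $x_0$ and $x_\ell$ have no common neighbor. It avoids both $e$ and $e'$ only if $s$ lies in one of the sets
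$$V\setminus(N(x_0)\cup N(x_\ell)),\qquad N(x_0)\,\triangle\,N(x_1),\qquad N(x_{\ell-1})\,\triangle\,N(x_\ell).$$
This has probability at most $10D/n\le(D/n)^{1/5}$. By the observation, $k+1$ new colors suffice for the twin edges. Lemma \ref{l-conflict} now gives $rd(G)\le10(k+1)$.

Every random step in this section succeeds with probability at least $1/2$, and its success can be checked in polynomial time. Repeating each step until it succeeds gives the algorithm, and completes the proof of Theorem \ref{t-main}. $\qed$

\section{Concluding remarks and open problems}\label{s-concl}
\begin{itemize}
\item
We have made no attempt to optimize constants. For fixed $0<\epsilon<1/2$, does $f(n,\lceil\epsilon n\rceil)/\log n$ converge, and if so, to what limit? At $\epsilon=1/2$ the function $f$ is bounded. Whether the bound can be taken to be $2$ is the question on rainbow connection raised in \cite{CLRTY} and studied in \cite{BBF}.
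\item
For minimum degree at least $\epsilon n$, Theorem \ref{t-main} gives an $O(\log n)$-approximation of the rainbow diameter. Theorem \ref{t-hard} does not cover this range. Is the logarithmic ratio best possible?
\item
Theorem \ref{t-lauri} is sharp for every $d$, as is shown by a clique $K_{d+1}$ with pendant edges attached at one vertex. Which graphs attain equality?
\end{itemize}

\end{document}
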